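\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\muhyp}{\mu_{\mathrm{hyp}}}
\newcommand{\mucan}{\mu_{\mathrm{can}}}
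\newcommand{\Gcan}{\mathfrak g_{\mathrm{can}}}
\newcommand{\Ghyp}{G_{\mathrm{hyp}}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\smmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Arakelov self-intersection numbers of $X_0(N)$]{Arakelov self-intersection numbers of minimal regular models of modular curves $X_0(N)$ up to a vanishing error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Arakelov self-intersection number of the relative dualizing sheaf of the minimal regular model of $X_0(N)$, for every level $N$, up to an error $O(N^{-1/2+\ep})$. The best earlier error term was $O(N^{3/4+\ep})$, for $N$ prime to $6$. Besides explicit terms, the formula contains the sum over all positive integers of the logarithmic derivative of the Selberg zeta function. When $N$ is a power of $2$ or of $3$, one bounded local term is left unevaluated.
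\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we compute the Arakelov self-intersection number $\ov\omega_N^2$ of the relative dualizing sheaf of the minimal regular model of $X_0(N)$ over $\Z$, with an error that tends to zero. Let $g$ be the genus of $X_0(N)$. The asymptotic $\ov\omega_N^2\sim3g\log N$ is due to Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU} for square-free $N$ prime to $6$, and to Banerjee--Borah--Chaudhuri \cite{BBC} for $N=p^2$. It was extended to $p^3$ and $p^4$ in \cite{BMC}, and to all $N$ prime to $6$ by Dolce--Mercuri \cite{DM}, who used estimates of Majumder--von Pippich \cite{MvP}. For $N$ prime to $6$, Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite[Theorem 1.1]{JKSS} recently proved
\begin{equation}\label{jkss}
\ov\omega_N^2=3g\log N-2g\sum_{p^n\|N}\frac{p+3-4p^{1-n}}{p^2-1}\log p+\big(48\zeta'(-1)-2\big)g+O_\ep(g^{3/4+\ep}).
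\end{equation}

The main obstacle to going further is a Dirichlet energy, which measures the distance between the Arakelov and the hyperbolic metric. In \cite{JKSS} this energy is bounded. We evaluate it. It is a sum over pairs of elements of $\Ga_0(N)$, and we show that only the commuting pairs matter.

Our first result concerns the constant that comes out of this evaluation. Let $Z_N(s)=\prod_\ga\prod_{j\ge0}(1-e^{-(s+j)\ell_\ga})$ be the Selberg zeta function. Here $\ga$ runs over the primitive hyperbolic conjugacy classes of $\Ga_0(N)/\{\pm1\}$, and $\ell_\ga$ is the translation length. Put
\[
c_N=\lim_{s\to1}\Big(\frac{Z_N'}{Z_N}(s)-\frac1{s-1}\Big),\qquad \cZ_N=c_N+\sum_{m=2}^\infty\frac{Z_N'}{Z_N}(m),
\]
and let $\tau(N)$ be the number of divisors of $N$.

\begin{theorem}\label{thmZ}
There is an absolute constant $C$ such that $-C\log N\le\cZ_N\le C\tau(N)^2\log^3N$ for all $N\ge2$, and $|\cZ_{p^2}|\le C\log p$ for all primes $p$. If $N$ has $r$ distinct prime factors, all congruent to $\pm1$ modulo $5$, then $\cZ_N\ge2^{r-2}-C\log N$.
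\end{theorem}

Bounds of the form $-O(\log N)\le c_N\le O_\ep(N^\ep)$ go back to Jorgenson--Kramer \cite{JK1}; see also Templier \cite{Te}.

To state the main theorem, let $\psi=\psi(N)=N\prod_{p\mid N}(1+1/p)$. For $k\in\{2,3\}$ let $\nu_k=\nu_k(N)$ be the number of elliptic points of order $k$. Let $\chi_k$ be the quadratic character of discriminant $D_k$, where $D_2=-4$ and $D_3=-3$. The fields of definition of the cusps give the integer
\[
\mathfrak D_N=\prod_{f\mid N}\big|\operatorname{disc}\Q(\zeta_{(f,N/f)})\big|.
\]
Finally, the passage from the Katz--Mazur model to the minimal regular model produces a rational number $\delta_p$ for each $p\mid N$; see \eqref{defdelta}. Write $N=p^nM$ with $p\nmid M$. We show that for large $N$, other than the powers of $2$ and of $3$,
\begin{equation}\label{delta}
\delta_p=b_p-\frac{\nu_3(M)}3\sum_{j=0}^{n-2}\chi_3(p^j).
\end{equation}
Here $b_p=3,2,1,1$ if $n$ is even and $M=1,2,3,4$ respectively, and $b_p=0$ otherwise. For the powers of $2$ and of $3$ we do not evaluate $\delta_p$, but we prove that it is bounded.

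\begin{theorem}\label{main}
For every $N$ with $g\ge2$ and every $\ep>0$,
\begin{align*}
\ov\omega_N^2={}&\frac\psi4\log N-\frac\psi6\sum_{p^n\|N}\frac{p+3-4p^{1-n}}{p^2-1}\log p+4\zeta'(-1)\psi-2g+4-2\log\mathfrak D_N\\
&+\sum_{k=2,3}\Big(k-\frac1k\Big)\nu_k\Big(\frac{L'}L(0,\chi_k)-\frac{\log N}2\Big)+\sum_{p\mid N}\delta_p\log p-2\cZ_N+O_\ep(N^{-1/2+\ep}).
\end{align*}
\end{theorem}

Since $\psi=12g+O(N^{1/2+\ep})$, this contains \eqref{jkss}. By Theorem \ref{thmZ}, the first line alone gives $\ov\omega_N^2$ up to $O_\ep(N^\ep)$. The same theorem shows that $\cZ_N$ is not bounded by any power of $\log N$. For the curves of \cite{BBC} we obtain the following.

\begin{corollary}\label{corp2}
For primes $p\ge11$,
\begin{align*}
\ov\omega_{p^2}^2={}&\Big(\frac{p^2}2-\frac{5p}3+6-\frac32\nu_2-\frac83\nu_3\Big)\log p+4\zeta'(-1)p(p+1)-2g+4\\
&+3\nu_2L'(0,\chi_2)+8\nu_3L'(0,\chi_3)-2\cZ_{p^2}+O_\ep(p^{-1+\ep}).
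\end{align*}
In particular $\ov\omega_{p^2}^2=\big(\frac{p^2}2-\frac{5p}3\big)\log p+\big(4\zeta'(-1)-\frac16\big)p(p+1)+p+O(\log p)$.
\end{corollary}

The papers quoted above evaluate the canonical Green's function at two cusps. We compare the dualizing sheaf with the bundle of modular forms instead, as K\"uhn \cite{Ku2} did to obtain upper bounds. The idea of writing the Arakelov metric as a sum over the Fuchsian group is due to Jorgenson--Kramer \cite{JK2}. Our lattice point count uses the geometry of numbers in the manner of work on the sup-norm problem, such as \cite{HT}. At the primes $p\ge5$ the geometry is Edixhoven's \cite{Ed}.

\section{Arakelov intersection pairing}

Let $X=X_0(N)(\mathbb C)$. We work with metrized $\Q$-line bundles, written additively, on normal projective models of $X_0(N)$ over $\Z$. We allow any metric whose logarithm is locally a difference of continuous subharmonic functions. The curvature $c_1(\ov\cL)$ is then a signed measure of mass $\deg\cL$. The arithmetic intersection pairing extends to such metrics \cite{Bo}. It is symmetric and invariant under birational pullback, and for a rational section $l$ of $\cL$,
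\begin{equation}\label{pairing}
\langle\ov\cL,\ov\cM\rangle=\adeg(\ov\cM\mid\Div l)-\int_X\log\|l\|\,c_1(\ov\cM).
\end{equation}
In particular, if $\ov\cL'$ is obtained from $\ov\cL$ by multiplying the norm by $e^\phi$, then
\begin{equation}\label{change}
(\ov\cL')^2-\ov\cL^2=-\int_X\phi\,\big(c_1(\ov\cL)+c_1(\ov\cL')\big).
\end{equation}

Let $\Ga=\Ga_0(N)/\{\pm1\}$ and $Y=\Ga\backslash\hh$. Put $\muhyp=dx\,dy/y^2$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$. The volume of $Y$ is $v=\pi\psi/3$. If $f_1,\dots,f_g$ is an orthonormal basis of the cusp forms of weight two, the canonical volume form is $\mucan=g^{-1}B\muhyp$, where $B=y^2\sum|f_j|^2$. The canonical Green's function $\Gcan(z,w)$ is the Green's function of $\mucan$ with singularity $\log|z-w|$ and with $\mucan$-mean zero. The Arakelov metric on $\Omega^1_X$ is given by
\begin{equation}\label{arak}
\log\|dz\|_\Ar=\lim_{w\to z}\big(\log|z-w|-\Gcan(z,w)\big).
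\end{equation}

Let $\nu_\infty$ be the number of cusps. We have $N\le\psi\ll N^{1+\ep}$, $\nu_k\le\tau(N)$, $\nu_\infty\ll N^{1/2+\ep}$ and
\begin{equation}\label{genus}
2g-2=\frac\psi6-\nu_\infty-\sum_{k=2,3}\Big(1-\frac1k\Big)\nu_k.
\end{equation}
Both theorems are insensitive to finitely many levels, so \emph{we assume from now on that $N$ is large}. Implied constants depend at most on $\ep$ unless otherwise indicated. We fix
\[
R=N^{20}.
\]

\section{Canonical Green's functions and lattice points}

In this section we replace the Arakelov metric by an explicit one. Put
\[
u(z,w)=\frac{|z-w|^2}{4\operatorname{Im}z\operatorname{Im}w},\qquad u_\ga(z)=u(z,\ga z),\qquad\Phi(u)=\frac12\log\Big(1+\frac1u\Big).
\]
Thus $\Phi(u(z,w))$ is the Green's function of $\hh$. Let $\Phi^\flat$ be equal to $\Phi$ for $u\le2R$ and to $0$ for $u>2R$.

Each $\ga\ne1$ in $\Ga$ lies in a unique maximal cyclic subgroup, its centralizer. The letter $\La$ always denotes such a subgroup. If $\La$ is parabolic, choose $\sigma_\La\in\SL_2(\mathbb R)$ such that $\sigma_\La^{-1}\La\sigma_\La$ is the group of integer translations. Put $y_\La(z)=\operatorname{Im}\sigma_\La^{-1}z$ and $y_\Ga=\max(1,\max_\La y_\La)$.

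\subsection{Counting lemmas}

\begin{lemma}\label{count}
Let $z\in\hh$ and $U\ge1$. Suppose that $\mathcal S=\{\ga\in\Ga:u_\ga(z)\le U\}$ is not contained in a cyclic group. Then $U\gg N^{1/2}$ and $\#\mathcal S\ll N^{-1/2}U^{1+\ep}$.
\end{lemma}

\begin{proof}
A matrix $\ga\in\Ga_0(N)$ is determined by $t=\tr\ga$ and $\xi=\ga-\ga^{-1}$. The matrix $\xi$ lies in the lattice of all $\smmat a{2b}{2Nc}{-a}$ with $a,b,c\in\Z$. On this lattice put $Q=-\det=a^2+4Nbc$, so that $Q(\xi)=t^2-4$. The bilinear form with $(\xi,\xi)=Q(\xi)$ is integral and is congruent to $aa'$ modulo $N$. Hence $Q_e(\xi):=(e,\xi)^2-Q(e)Q(\xi)$ is divisible by $N$ for all lattice vectors $e,\xi$.

Let $|\cdot|$ be the Hilbert--Schmidt norm, taken after conjugating $z$ to $i$. Then $|\ga|^2=4u_\ga(z)+2$, so $|t|,|\xi|\ll T:=U^{1/2}$ on $\mathcal S$. The vectors $\xi$ coming from $\mathcal S$ generate a lattice of rank $r\in\{2,3\}$, on which $Q$ is non-degenerate. Indeed, a degenerate rational plane lies in a rational Borel subalgebra, and then $\mathcal S$ would fix a cusp. Choose a reduced basis $e_1,\dots,e_r$ of this lattice, with lengths $\lambda_1\le\dots\le\lambda_r\ll T$, so that $|\sum x_ie_i|\asymp\sum|x_i|\lambda_i$. The form $Q_{e_1}$ is not identically zero, so it is non-zero at some $e_i$ or $e_i+e_j$. Therefore
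\[
U\gg\lambda_1\lambda_r\gg N^{1/2}.
\]

Since $Q$ vanishes on no plane, some $e\in\{e_1,e_2,e_1+e_2\}$ has $A:=Q(e)\ne0$. The lattice vectors of length $O(T)$ lie on $O(T^2/\lambda_1\lambda_r)$ lines parallel to $e$, and each line contains $O(T/\lambda_1)$ of them. Both numbers are $O(N^{-1/2}U)$. On each line $Q_e$ is constant, and the integer $s=(e,\xi)$ determines $\xi$. The equation $Q(\xi)=t^2-4$ reads
\[
s^2-At^2=Q_e(\xi)-4A.
\]
We use the divisor bound in its usual form: a non-degenerate integral binary form represents a non-zero integer in $O(U^\ep)$ ways, if the coefficients and the variables are $U^{O(1)}$. Thus a line with $Q_e\ne4A$ carries $O(U^\ep)$ solutions. There are only $O(U^\ep)$ lines with $Q_e=4A$, because $Q_e$ is a non-degenerate form in the $r-1\le2$ coordinates of the line.
\end{proof}

\begin{lemma}\label{horo}
Let $\La$ run over the parabolic subgroups.
\begin{enumerate}
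\item[(i)] If $\La\ne\La'$, then $y_\La y_{\La'}\le1/N$. For $t>0$, the number of $\La$ with $y_\La(z)\ge t$ is $O(1+N^{-1/2}/t)$.
\item[(ii)] If $y=y_\La(z)\ge2N^{-1/2}$ and $\ga\notin\La$, then $u_\ga(z)\ge Ny^2/8$.
\item[(iii)] For $y\ge2N^{-1/2}$, with one $\La$ taken from each conjugacy class,
\[
\sum_\La\int_0^1\sum_{\ga\notin\La}\Phi^\flat\big(u_\ga(\sigma_\La(x+iy))\big)\,dx\ll(1+y^{-1})N^{-1/2+\ep}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\La$ fixes the reduced fraction $a/b$, then $y_\La(z)=\operatorname{Im}z/(w|bz-a|^2)$, where $w=N/(N,b^2)$ is the width. Hence $1/(y_\La y_{\La'})\ge ww'(ab'-a'b)^2$. This positive integer is divisible by $(ww'b^2,ww'b'^2)$, and so by $N$. Thus the horoballs $\{y_\La>N^{-1/2}\}$ are disjoint. If $t\le N^{-1/2}$ and $y_\La(z)\ge t$, the horoball of $\La$ contains a unit disc within distance $2+\log(N^{-1/2}/t)$ of $z$. Comparing areas gives the count.

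(ii) By (i), $y'=y_\La(\ga z)\le1/(Ny)\le y/4$. So $u_\ga\ge(y-y')^2/(4yy')\ge y/(8y')\ge Ny^2/8$.

(iii) Conjugate by $\sigma_\La$, and let $(c,d)$ with $c>0$ be the bottom row of $\ga$. As $y'\le1/(c^2y)$, the proof of (ii) shows that only $c\le R$ contributes. Since $\Phi(u)\le1/(2u)$, the sum over the coset $\La\ga$ is at most
\[
\sum_{j\in\Z}\frac{2yy'}{(x-\operatorname{Re}\ga z-j)^2+y^2/2}\ll(1+y^{-1})y'.
\]
Summing $y'=y/|cz+d|^2$ over $d$ in a class modulo $c$ and integrating over $x$ gives $\pi/c^2$. It remains to bound the sum of $c^{-2}$ over all cusps and all pairs $(c,d\bmod c)$ with $c\le R$.

The cusps are the fractions $a/f$ with $f\mid N$, where $a$ runs over the units modulo $m=(f,N/f)$. The width is $w=N/(fm)$. Take $\sigma=\smmat a*f{a'}\in\SL_2(\Z)$ and $\sigma_\La=\sigma\operatorname{diag}(w^{1/2},w^{-1/2})$. For $\smmat\alpha\beta\kappa d\in\SL_2(\Z)$, the matrix $\sigma\smmat\alpha\beta\kappa d\sigma^{-1}$ lies in $\Ga_0(N)$ exactly when
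\[
a'^2\kappa+a'f(\alpha-d)-f^2\beta\equiv0\pmod N.
\]
This forces $\kappa=fl$ with $l\in\Z$, and $a'l\equiv d-d^{-1}\pmod m$. Moreover $c=w\kappa=Nl/m$, a multiple of $m$. For given $f$, $l$ and $d\bmod c$, at most $(l,m)$ cusps satisfy the congruence. The sum is therefore at most
\[
\sum_{f\mid N}\frac mN\sum_{l\le R}\frac{(l,m)}l\ll N^{-1/2+\ep}.\qedhere
\]
\end{proof}

For hyperbolic $\ga$, let $\ell^0_\ga$ be the translation length of a generator of its centralizer. Let $\Sigma_N(T)$ be the sum of $\ell^0_\ga e^{-\ell_\ga}$ over the hyperbolic conjugacy classes of $\Ga$ with $|\tr\ga|\le T$.

\begin{lemma}\label{geod}
For $T\ge3$ we have $\Sigma_N(T)\ll\tau(N)^2\log^3T$ and $\Sigma_{p^2}(T)\ll\log T+p^{-1}\log^3T$.
\end{lemma}

\begin{proof}
Lifting closed geodesics shows that $\Sigma_N(T)$ is the sum $\Sigma_1(T)$ with each class weighted by its number of fixed points on $\mathbb P^1(\Z/N)$. The fixed points of $\smmat abcd$ are the zeros of the form $[c,d-a,-b]$, of discriminant $t^2-4$, where $t$ is the trace.

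Let $p^n\|N$ and $e=v_p(t^2-4)$. We claim that there are at most $2p^{\min(n,\lfloor e/2\rfloor)}$ zeros modulo $p^n$. The bound $2p^n$ is trivial, so let $e<2n$, and let $p^i$ be the $p$-part of the content of the form. After a change of variables, the number of zeros is $p^i$ times the number of roots modulo $p^{n-i}$ of a monic quadratic polynomial whose discriminant has valuation $e-2i$. Such a root $x$ satisfies $v_p(x-\alpha)\ge n-e/2$ for one of the two roots $\alpha\in\ov\Q_p$. The claim follows.

So the weight is at most $\tau(N)f(t)$, where $f(t)$ is the largest divisor of $N$ whose square divides $t^2-4$. By the class number formula and $L(1,\chi_D)\ll\log D$, the sum of $\ell^0_\ga$ over the classes of level one and trace $t$ is $O(t\log^2t)$. Define $f_\pm(t)$ like $f(t)$, with $t\pm2$ in place of $t^2-4$. Then $f\ll f_+f_-\le f_+^2+f_-^2$, and $\sum_{3\le t\le T}f_\pm(t)^2/t\ll\tau(N)\log T$. This gives the first bound. For $N=p^2$, the traces with $f(t)=1$ contribute $O(\Sigma_1(T))=O(\log T)$, by the prime geodesic theorem. The others satisfy $t\equiv\pm2\pmod{f(t)^2}$ and contribute $O(p^{-1}\log^3T)$.
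\end{proof}

\subsection{The hyperbolic Green's function}

Let $\Ghyp(z,w)$ be the kernel of the operator on $L^2(Y)$ that kills the constants and equals $2\pi\Delta^{-1}$ on their orthogonal complement. Put $h(z)=\int\Ghyp(z,w)\mucan(w)$ and $h_0=\int h\,\mucan$. Then
\begin{equation}\label{greens}
-\Gcan(z,w)=\Ghyp(z,w)-h(z)-h(w)+h_0,
\end{equation}
because the difference of the two sides is a harmonic $L^2$ function of $z$ with $\mucan$-mean zero.

Fix a smooth non-increasing function $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $U\ge2$ put $\Phi_U(u)=\Phi(u)\beta(u/U)$. Its integral over $\hh$ is $m_U=4\pi\int_0^\infty\Phi_U(u)\,du\ll\log U$.

\begin{lemma}\label{param}
Uniformly in $U\ge2$,
\[
\Ghyp(z,w)=\sum_{\ga\in\Ga}\Phi_U(u(z,\ga w))-\frac{m_U}v+O\Big(NU^{-1/4}\sqrt{y_\Ga(z)y_\Ga(w)}\Big).
\]
\end{lemma}

\begin{proof}
On radial functions $\Delta=-\partial_u\,u(1+u)\partial_u$. So $\Delta\Phi_U=2\pi\delta-\kappa$, where $\kappa$ is supported on $[U,2U]$ and $\kappa,\Delta\kappa\ll1/U$. Let $\hat\kappa(\lambda)$ be the Selberg transform of $\kappa$. The error term is the kernel of an operator that kills the constants and equals $\Delta^{-1}\hat\kappa(\Delta)$ on their complement. There the spectrum lies in $[3/16,\infty)$, by Selberg's theorem \cite[Chapter 11]{Iw}. For $\lambda\ge3/16$ the spherical function is $O(u^{-1/4})$, uniformly in $\lambda$. Applying this to $\kappa$ and $\Delta\kappa$ gives $(1+\lambda)\hat\kappa(\lambda)\ll U^{-1/4}$.

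The operator therefore has the form $STS$, with $S=(\Delta+2)^{-1}$ and $\|T\|\ll U^{-1/4}$. By Cauchy--Schwarz its kernel is at most $\|T\|\,(S^2(z,z)S^2(w,w))^{1/2}$ in absolute value. The kernel of $(\Delta+2)^{-2}$ on $\hh$ is $O((1+u)^{-3/2})$. The height of $z$ for $\SL_2(\Z)$ is at most $Ny_\Ga(z)$, so even $\SL_2(\Z)$ has only $O(Ny_\Ga(z)(1+t))$ elements with $u_\ga(z)\le t$. Hence $S^2(z,z)\ll Ny_\Ga(z)$.
\end{proof}

\subsection{An explicit metric}\label{explicit}

Put $H_\La=\sum_{1\ne\ga\in\La}\Phi(u_\ga)$. There are three cases.

\emph{Parabolic.} Here $u_\ga$ takes the values $j^2/(4y_\La^2)$. With $r=2\pi y_\La$ we get $H_\La=\log(\sinh r/r)$.

\emph{Elliptic, of order $k$ and fixing $z_0$.} Put $\varsigma=(z-z_0)/(z-\ov z_0)$ and $|\varsigma|=e^{-r}$. Then $u_\ga=\sin^2(\pi/k)/\sinh^2r$ and $H_\La=\log\big(\sinh kr/(k\sinh r)\big)$. The measure on $\La\backslash\hh$ becomes $(2\pi/k)\,dr/\sinh^2r$.

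\emph{Hyperbolic.} Let $s$ be the hyperbolic sine of the signed distance to the axis. Then $u_\ga=(1+s^2)\sinh^2(\ell_\ga/2)$, and the measure on $\La\backslash\hh$ becomes $\ell^0_\ga\,ds$. Hence
\begin{equation}\label{orbital}
\Phi(u_\ga)=\frac12\log\frac{s^2+\coth^2(\ell_\ga/2)}{s^2+1},\qquad\int_{\La\backslash\hh}\Phi(u_\ga)\muhyp=\frac{2\pi\ell^0_\ga}{e^{\ell_\ga}-1}.
\end{equation}

We truncate these functions by setting
\[
P_\La=\beta\Big(\frac1{4Ry_\La^2}\Big)H_\La\quad(\La\text{ parabolic}),\qquad P_\La=\sum_{1\ne\ga\in\La}\Phi_R(u_\ga)\quad(\text{otherwise}).
\]
The sum $P=\sum_\La P_\La$ is locally finite and $\Ga$-invariant. Define a metric on $\Omega^1$ by
\[
\|dz\|_0=2y\,e^{P(z)}.
\]
By Lemma \ref{horo}(ii), all terms of $P$ other than $P_\La$ vanish where $y_\La>R^{1/2}$. In the local parameters $t=\exp(2\pi i\sigma_\La^{-1}z)$ at a cusp and $t=\varsigma^k$ at an elliptic point we find, respectively,
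\begin{equation}\label{local}
\|dt\|_0=1-|t|^2,\qquad\|dt\|_0=(1-|t|^2)\,e^{P-P_\La}.
\end{equation}
So the metric extends to $X$ and is of the kind allowed in Section 2. Its curvature is $\theta=\frac1{2\pi}(1+\Delta P)\muhyp$. Here and below, Laplacians are taken pointwise, away from the elliptic points.

\begin{lemma}\label{major}
Put $W_\La=|P_\La|+|\Delta P_\La|$.
\begin{enumerate}
\item[(i)] If $\La$ is parabolic, then $W_\La\ll\min(y_\La,y_\La^2)$. Otherwise $W_\La\ll\sum_{1\ne\ga\in\La}\Phi^\flat(u_\ga)$.
\item[(ii)] The sum of $W_\La$ over the non-parabolic $\La$ has integral $O(N^\ep)$ over $Y$.
\item[(iii)] Let $\La(z)$ contain an element $\ga\ne1$ with $u_\ga(z)$ minimal. Then $\sum_{\La\ne\La(z)}W_\La(z)\ll N^{-1/2+\ep}$.
\item[(iv)] We have $\Delta P\ll1$ and $\int_Y|\Delta P|\muhyp\ll N^{1/2+\ep}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For parabolic $\La$ we have $\Delta H_\La=r^2/\sinh^2r-1$, so $\Delta P_\La\ll\min(1,y_\La^2)$. For any $\ga\ne1$ put $u=u_\ga$ and $D=(\tr\ga)^2-4$. The formulas above give $-4\le D\le4u$, $|\nabla u|^2=u(4u-D)$ and $\Delta u=D-6u$. Hence
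\begin{equation}\label{lap}
\Delta\Phi(u_\ga)=\frac{D+2-2u}{2(1+u)^2}\ll\frac1{1+u},\qquad\Delta\Phi_R(u_\ga)\ll\frac1{1+u}.
\end{equation}
This proves (i). Part (ii) follows by unfolding: each elliptic class contributes $O(1)$, and the hyperbolic classes contribute $O(\Sigma_N(R))$ by \eqref{orbital}.

By Lemma \ref{count}, every $\ga\notin\La(z)$ has $u_\ga(z)\gg N^{1/2}$, and each dyadic range of $u_\ga(z)$ contributes $O(N^{-1/2}R^\ep)$ to $\sum_{\ga\notin\La(z)}\Phi^\flat(u_\ga)$. For a parabolic $\La\ne\La(z)$ with generator $\ga$ we also have $W_\La\ll\Phi^\flat(u_\ga)$. This proves (iii). Finally, $\Delta P_\La\ll1$ for each $\La$, by \eqref{lap} and because hyperbolic traces are at least $3$. So (iii) gives $\Delta P\ll1$. Each cusp contributes $O(1)$ to $\int|\Delta P|\muhyp$, and (ii) bounds the rest.
\end{proof}

\begin{proposition}\label{compare}
Let $\cK$ be a $\Q$-line bundle with generic fiber $\Omega^1$. Let $\ov\cK_\Ar$ and $\ov\cK_0$ denote $\cK$ with the metrics $\|\cdot\|_\Ar$ and $\|\cdot\|_0$. Then
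\[
\ov\cK_\Ar^2=\ov\cK_0^2+\frac{m_R}\pi+O(N^{-1/2+\ep}).
\]
\end{proposition}

\begin{proof}
First we bound $B(z)$, which is the supremum of $y^2|f(z)|^2$ over the cusp forms of norm one. If $y_\Ga(z)=1$, the unit disc around $z$ maps to $Y$ with bounded multiplicity, by Lemma \ref{count}. The mean value inequality then gives $B(z)\ll1$. Applied to the discs $\{y_\La>1/2\}$ around the cusps, it gives $B\ll y_\Ga^2e^{-4\pi y_\Ga}$ elsewhere. In particular $\int y_\Ga\mucan\ll1$. Integrating Lemma \ref{param} with $U=R$ against $\mucan$ now yields
\[
h\ll N^{-1}\log N+N^{-4}y_\Ga^{1/2}.
\]
Since $\int h\muhyp=0$, Lemma \ref{major}(iv) gives $\int h\,\theta=\frac1{2\pi}\int h\,\Delta P\,\muhyp\ll N^{-1/2+\ep}$.

For parabolic $\La$, the difference $P_\La-\sum_{1\ne\ga\in\La}\Phi_R(u_\ga)$ is $O(y_\La R^{-1/2})$, and it vanishes if $y_\La<(8R)^{-1/2}$. By Lemma \ref{horo}(i), the sum of these differences is $O(N^{-4}y_\Ga)$. Also $\Phi(u(z,w))+\log|z-w|\to\log2y$ as $w\to z$. So \eqref{arak}, \eqref{greens} and Lemma \ref{param} give
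\[
\log\frac{\|\cdot\|_\Ar}{\|\cdot\|_0}=-\frac{m_R}v-2h+h_0+O(N^{-4}y_\Ga).
\]
The density of $\theta$ is bounded, and it decays exponentially where $y_\Ga>R^{1/2}$. Hence $\int y_\Ga|\theta|\ll N^2$. We apply \eqref{change} with the curvatures $\theta$ and $(2g-2)\mucan$. The terms in $h_0$ cancel, and we obtain
\[
\ov\cK_\Ar^2-\ov\cK_0^2=\frac{4g-4}v\,m_R+2\int h\,\theta+O(N^{-2}).
\]
By \eqref{genus}, $(4g-4)/v=1/\pi+O(N^{-1/2+\ep})$.
\end{proof}

\section{Contributions of the different motions}

The archimedean part of $\ov\cK_0^2$ will turn out to be the integral
\[
\cA=\frac1{2\pi}\int_{\{z\in Y:\ y_\Ga(z)<R\}}P\,(2+\Delta P)\,\muhyp.
\]
Substitute $P=\sum P_\La$. According to the type of $\La$, the terms $P_\La(2+\Delta P_\La)$ give three sums $\cA^{\rm hyp}$, $\cA^{\rm ell}$ and $\cA^{\rm par}$. The terms $P_\La\Delta P_{\La'}$ with $\La\ne\La'$ give a fourth sum $\cA^{\rm mix}$. The condition $y_\Ga<R$ affects only $\cA^{\rm par}$, where it amounts to $y_\La<R$.

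\begin{proposition}\label{contb}
The four contributions are as follows.
\begin{enumerate}
\item[(i)] $\cA^{\rm hyp}=m_R/\pi+2\cZ_N-2+O(N^{-1})$.
\item[(ii)] $\cA^{\rm ell}=\sum_k\nu_k\big((1+\frac1k)\log k-1+\frac1k\big)+O(N^{-1})$.
\item[(iii)] $\cA^{\rm par}=\nu_\infty\big(\log(4\pi R)-2\big)+O(N^{-1})$.
\item[(iv)] $\cA^{\rm mix}\ll N^{-1/2+\ep}$.
\end{enumerate}
\end{proposition}

We prove the four parts in turn.

\subsection{The hyperbolic contribution}

We begin with the part that is linear in $P$. Put
\[
I(U)=\frac1\pi\int_Y\sum_{\ga\text{ hyperbolic}}\Phi_U(u_\ga)\,\muhyp-\frac{m_U}\pi,\qquad J_U(\ell)=\frac1\pi\int_{\mathbb R}\Phi_U\big((1+s^2)\sinh^2(\ell/2)\big)\,ds.
\]
Unfolding gives a sum over the hyperbolic conjugacy classes:
\begin{equation}\label{IU}
I(U)=\sum_\ga\ell^0_\ga J_U(\ell_\ga)-\frac{m_U}\pi.
\end{equation}
By \eqref{orbital}, $J_U(\ell)$ increases to $J(\ell)=2/(e^\ell-1)$ as $U\to\infty$.

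\begin{lemma}\label{linear}
We have $I(R)=2c_N-2+O(N^{-1})$.
\end{lemma}

\begin{proof}
Let $U\ge R$. The function $\kappa=\Phi_{2U}-\Phi_U$ is $O(1/U)$ and is supported on $[U,4U]$. Lemma \ref{param} gives
\[
\sum_{\ga\in\Ga}\kappa(u_\ga)-\frac{m_{2U}-m_U}v\ll NU^{-1/4}y_\Ga.
\]
Integrate this over $\{y_\Ga\le U^{1/2}\}$. That region contains the support of the hyperbolic terms, by Lemma \ref{horo}(ii), and its complement has area $\nu_\infty U^{-1/2}$. In the coordinates of \S\ref{explicit}, each elliptic class contributes $O(U^{-1/2})$. The sum over a parabolic $\La$ is $O(y_\La U^{-1/2})$ and vanishes for $y_\La<U^{-1/2}/4$, so each cusp contributes $O(U^{-1/2}\log U)$. Therefore $I(2U)-I(U)\ll N^3U^{-1/5}$. Summing over $U=2^jR$, we see that it suffices to prove $I(U)\to2c_N-2$ for fixed $N$.

A change of variables gives $\int_0^\infty J_U(\ell)\,2\sinh\ell\,d\ell=m_U/\pi$. Hence
\[
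I(U)=\int_0^\infty J_U\,d\Theta,\qquad\text{where }\ \Theta(\ell)=\sum_{\ell_\ga\le\ell}\ell^0_\ga-(2\cosh\ell-2).
\]
We have $\Theta\ll\ell^2$ near $0$. By the prime geodesic theorem \cite[Chapter 10]{Iw}, $\Theta\ll_Ne^{\alpha\ell}$ for some $\alpha<1$. Moreover $J_U'\ll\coth(\ell/2)J$ uniformly in $U$, since $u\Phi_U'(u)\ll\Phi(u)$. Integration by parts and dominated convergence give
\[
\lim_{U\to\infty}I(U)=\lim_{s\to1^+}\int_0^\infty\frac{2e^{(1-s)\ell}}{e^\ell-1}\,d\Theta=2\lim_{s\to1^+}\Big(\frac{Z_N'}{Z_N}(s)-\frac1{s-1}-\frac1s\Big)=2c_N-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{contb}(i)]
The linear part is $I(R)+m_R/\pi$. Each hyperbolic $\La$ has two generators, so the quadratic part is
\[
\sum_{\ga\text{ primitive}}\frac1{4\pi}\int_{\La\backslash\hh}P_\La\Delta P_\La\,\muhyp,\qquad\La=\langle\ga\rangle,
\]
summed over conjugacy classes. Write $\ell=\ell_\ga$ and $u=u_\ga$. We have $u_{\ga^j}\ge e^{(j-1)\ell}u$ for $j\ge1$. By \eqref{lap}, the functions $P_\La$, $H_\La$ and their Laplacians are $O(1/u)$, while $P_\La-H_\La$ and its Laplacian are $O(\min(1/u,1/R))$. Replacing $P_\La$ by $H_\La$ therefore costs $O(R^{-1/4}\sum\ell e^{-7\ell/4})$ in all. This is $O(N^{-1})$ by Lemma \ref{geod}.

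Put $a_j=\coth(j\ell/2)$. By \eqref{orbital},
\[
\frac{dH_\La}{ds}=-\sum_{j\ge1}\frac{2s(a_j^2-1)}{(s^2+1)(s^2+a_j^2)}.
\]
We use the identities
\[
\int_{\mathbb R}\frac{s^2\,ds}{(s^2+1)(s^2+a^2)(s^2+b^2)}=\frac\pi{(1+a)(1+b)(a+b)},\qquad\frac{(a_i-1)(a_j-1)}{a_i+a_j}=a_{i+j}-1.
\]
They give
\[
\frac1{4\pi}\int_{\La\backslash\hh}H_\La\Delta H_\La\,\muhyp=\frac\ell{4\pi}\int_{\mathbb R}(1+s^2)\Big(\frac{dH_\La}{ds}\Big)^2ds=\sum_{i,j\ge1}\frac{2\ell}{e^{(i+j)\ell}-1}=2\sum_{m\ge2}\sum_{j\ge0}\frac\ell{e^{(m+j)\ell}-1}.
\]
The sum over the primitive classes is $2\sum_{m\ge2}(Z_N'/Z_N)(m)$. Now apply Lemma \ref{linear}.
\end{proof}

\subsection{The elliptic contribution}

\begin{proof}[Proof of Proposition \ref{contb}(ii)]
The cutoff affects only $r\ll R^{-1/2}$, and removing it costs $O(R^{-1/2})$ for each elliptic point. Let $H(r)=\log(\sinh kr/(k\sinh r))$. As $\Delta H=-\sinh^2r\,H''$, a point of order $k$ contributes
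\[
\frac1k\int_0^\infty H\Big(\frac1{\sinh^2r}+\frac{k^2}{\sinh^2kr}\Big)dr=\frac1k\Big[(k^2-1)r-H'-H\,(\coth r+k\coth kr)\Big]_0^\infty.
\]
The bracket vanishes at $0$ and tends to $(k+1)\log k-(k-1)$ at infinity.
\end{proof}

\subsection{The parabolic contribution}

\begin{proof}[Proof of Proposition \ref{contb}(iii)]
Again the cutoff can be removed at a cost $O(R^{-1/2})$ for each cusp. With $H(r)=\log(\sinh r/r)$, a cusp contributes
\[
\int_0^{2\pi R}H\Big(\frac1{r^2}+\frac1{\sinh^2r}\Big)dr=\Big[r-H'-H\Big(\frac1r+\coth r\Big)\Big]_0^{2\pi R}=\log(4\pi R)-2+O\Big(\frac{\log R}R\Big).\qedhere
\]
\end{proof}

\subsection{The mixed contribution}

\begin{proof}[Proof of Proposition \ref{contb}(iv)]
We bound the integral of $\sum_{\La\ne\La'}W_\La W_{\La'}$, a function supported on $\{y_\Ga\le R^{1/2}\}$. Call a parabolic $\La$ \emph{low} at $z$ if $y_\La(z)\le2N^{-1/2}$, and \emph{high} otherwise. At most one $\La$ is high at a given point, so three kinds of pairs occur.

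Suppose neither group is parabolic. One of the two differs from $\La(z)$, so Lemma \ref{major}(ii) and (iii) give the bound $N^{-1/2+\ep}$.

Suppose one group is low. By Lemma \ref{horo}(i), the sum of $W_\La\ll y_\La^2$ over the low groups is $O(1/N)$ at every point. By Lemma \ref{major}(i) and (ii), the sum of all $W_{\La'}$ has integral $O(\nu_\infty\log R+N^\ep)$ over our region. The product is $O(N^{-1/2+\ep})$.

Suppose finally that one group is high and the other is not parabolic. We unfold with respect to the high group. Lemmas \ref{major}(i) and \ref{horo}(iii) give the bound
\[
N^{-1/2+\ep}\int_{2N^{-1/2}}^{R^{1/2}}\min(y,y^2)(1+y^{-1})\frac{dy}{y^2}\ll N^{-1/2+\ep}\log N.\qedhere
\]
\end{proof}

\subsection{The size of $\cZ_N$}

\begin{proof}[Proof of Theorem \ref{thmZ}]
By Lemma \ref{geod}, $0\le\cZ_N-c_N\ll\sum\ell^0_\ga e^{-2\ell_\ga}\ll\tau(N)^2$. By \eqref{IU} and Lemma \ref{linear},
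\[
c_N=\frac12\sum_\ga\ell^0_\ga J_R(\ell_\ga)+O(\log N).
\]
The terms of this sum are non-negative, and the sum is $O(\Sigma_N(R))$. Lemma \ref{geod} now gives the first two assertions. Under the last hypothesis, a matrix of trace $3$ has $2^r$ fixed points on $\mathbb P^1(\Z/N)$. Its length $\ell$ satisfies $\ell/(e^\ell-1)>0.32$. So for large $N$ the classes of trace $3$ contribute at least $2^{r-2}$.
\end{proof}

\section{Minimal regular models}

Let $\cX$ be the Katz--Mazur model, that is, the normalization of the $j$-line $\mathbb P^1_\Z$ in $X_0(N)$. It is smooth over $\Z[1/N]$ and has quotient singularities, so its canonical sheaf $\cK$ is a $\Q$-line bundle. On a regular model dominating both $\cX$ and the minimal regular model we have $\omega_N=\cK+\sum_{p\mid N}\Xi_p$, with $\Xi_p$ a $\Q$-divisor supported over $p$. A dot denotes the local intersection pairing, without the factor $\log p$. Put
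\begin{equation}\label{defdelta}
\delta_p=2\cK\cdot\Xi_p+\Xi_p^2,\qquad\text{so that}\qquad\ov\omega_N^2=\ov\cK_\Ar^2+\sum_{p\mid N}\delta_p\log p.
\end{equation}
The aim of this section is the following result.

\begin{proposition}\label{keyprop}
Formula \eqref{delta} holds if $N$ is not a power of $2$ or of $3$. In the remaining cases $\delta_p=O(1)$.
\end{proposition}

\subsection{The Katz--Mazur model}\label{KMmodel}

Write $N=p^nM$ with $p\nmid M$, and let $\varphi$ be Euler's function. Local computations are made over $\mathbb W=W(\ov{\mathbb F}_p)$. We use the following facts from \cite{DR}, \cite[Chapter 13]{KM} and \cite[\S1]{Ed}.

\begin{enumerate}
\item[(M1)] The closure $\cC$ of the cusps is the disjoint union over $f\mid N$ of the schemes $\spec\Z[\zeta_m]$, where $m=(f,N/f)$. The completion of $\cX$ along such a component has ring $\Z[\zeta_m][[t]]$. The Tate parameter $q$ is a root of unity times $t^w$, where $w=N/(fm)$.
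\item[(M2)] The completed local ring at a non-cuspidal point $(E,C)$ is $A^G$. Here the deformation ring $A$ is regular, and $G=\Aut(E,C)/\{\pm1\}$.
\item[(M3)] The fiber at $p$ is $F=\sum_{a=0}^nF_a$, where $F_a=\varphi(p^{\min(a,n-a)})C_a$ and $C_a$ is the irreducible component meeting the cusps with $v_p(f)=a$. The $C_a$ all pass through every supersingular point and meet nowhere else. At such a point the maximal ideal of $A$ is generated by suitable deformation parameters $x,y$ of $E$ and $E/C$, and $C_a$ is given by $y=x^{p^{2a-n}}$ if $2a\ge n$ and by $x=y^{p^{n-2a}}$ if $2a\le n$. If $n=1$, then $\cX$ is semistable at $p$.
\end{enumerate}

By the mass formula, the sum of $1/|G|$ over the supersingular points is $S=(p-1)\psi(M)/12$. So (M3) and $F\cdot F_a=0$ give
\begin{equation}\label{matrix}
\begin{gathered}
F_a\cdot F_b=S\varphi(p^a)\varphi(p^{n-b})\quad(a<b),\\
C_0^2=C_n^2=-Sp^{n-1},\qquad C_a^2=-\tfrac16\psi(M)p^{|n-2a|}\quad(0<a<n).
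\end{gathered}
\end{equation}

We have $|G|\le3$ unless $M=1$ and $p\le3$. Indeed, $\Aut(E)/\{\pm1\}$ has order at most $3$, except that it is $A_4$ for $(p,j)=(2,0)$ and $S_3$ for $(p,j)=(3,0)$. If $|G|>3$, then $\Aut(E,C)$ contains a non-abelian group of order $8$, respectively $12$. This group fixes no line in $E[l]$ for any prime $l\ne p$.

Let $\cE_k$ be the closure of the elliptic points of order $k$, and let $\cO_k$ be the quadratic order of discriminant $D_k$. These points are the pairs $(E,E[\mathfrak n])$, where $E$ has complex multiplication by $\cO_k$ and $\cO_k/\mathfrak n\cong\Z/N$. If they exist and $n\ge2$, then $p$ splits in $\cO_k$, and the $p$-part of $E[\mathfrak n]$ has \'etale or multiplicative reduction. So $\cE_k$ never meets $C_a$ for $0<a<n$. Put
\[
\cB=\cC+\tfrac12\cE_2+\tfrac23\cE_3,\qquad\cL=\cK+\cB.
\]
Let $\cM=\frac16j^*\cO(1)$ be the $\Q$-line bundle of modular forms of weight two. The map $f\mapsto2\pi if\,dz$ identifies $\cM$ with $\cL$ on the generic fiber. Thus $\cL=\cM+\sum_pV_p$, with $V_p$ supported over $p$. The coefficients of $V_p$ are those of the different of $j$, which also appear in \cite[\S5]{CNS}.

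\begin{lemma}\label{vertical}
We have $V_p=0$ for $p\nmid N$. For $p\mid N$,
\begin{gather*}
V_p=\sum_{a=0}^n(n-a)F_a+\frac{F_0+F_n-F}{p-1},\qquad2\cM\cdot V_p+V_p^2=\frac{n\psi}4-\frac\psi6\cdot\frac{p+3-4p^{1-n}}{p^2-1},\\
\cK\cdot C_a=\tfrac16\psi(M)\big(p^{|n-2a|}+1\big)-\nu_\infty(M)\qquad(0<a<n).
\end{gather*}
\end{lemma}

\begin{proof}
Along a component of $\cC$, the bundle $\cM$ is generated by $dq/q=w\,dt/t$, and $\cL$ by $\mathfrak d^{-1}dt/t$, where $\mathfrak d$ is the different of $\Z[\zeta_m]$. The valuation $v_p(\mathfrak d)$ is $v_p(m)-1/(p-1)$ if $p\mid m$, and $0$ otherwise. Every vertical component meets $\cC$, so this determines $V_p$.

Put $\lambda_0=p^n$, $\lambda_a=\varphi(p^{n-a})$ for $a\ge1$, and $\pi_i=(p^i-1)/(p-1)=\sum_{b<i}(i-b)\varphi(p^b)$. Then $\sum\lambda_a=\psi(p^n)$ and $\sum a\lambda_a=\pi_n$. Let $V'=\sum(n-a)F_a$. In units of $\psi(M)/12$, we get $\cM\cdot F_a=2\lambda_a$ from (M1), and $V'\cdot F_a=\lambda_{n-a}-\lambda_a$ from \eqref{matrix}. In the same units,
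\begin{gather*}
\cM\cdot V_p=2\big(n\psi(p^n)-\pi_n-\pi_{n-1}\big),\qquad V'^2=2\pi_n-n\psi(p^n),\\
V'\cdot(F_0+F_n)=0,\qquad(F_0+F_n)^2=-2(p-1)^2\pi_{n-1}.
\end{gather*}
So $2\cM\cdot V_p+V_p^2=3n\psi(p^n)-2\pi_n-6\pi_{n-1}$ units, which is the second formula. For $0<a<n$ we find $\cL\cdot F_a=2\varphi(p^a)+2\varphi(p^{n-a})$ units. Since $\cB\cdot C_a=\nu_\infty(M)$, the third formula follows.
\end{proof}

\subsection{The singular points}

Let $\pi:\widetilde\cX\to\cX$ be the minimal resolution. Its canonical divisor is $\pi^*\cK-\cD$, where $\cD\ge0$ is exceptional and has degree at most $0$ on every exceptional curve. Each blow-down raises the square of the canonical divisor by one. Hence, over $p$,
\begin{equation}\label{Dplusb}
\delta_p=\cD^2+(\text{number of blow-downs from $\widetilde\cX$ to the minimal model}).
\end{equation}
We first treat the wild points; compare the resolutions of Lorenzini \cite{Lo} in equal characteristic. Let $\sigma$ be an automorphism of prime order $p$ of a regular local ring. Its \emph{augmentation ideal} is generated by the image of $\partial=\sigma-1$. If this ideal is principal, then the ring of invariants is regular and the extension is monogenic, by Kir\'aly--L\"utkebohmert \cite[Theorem 2]{KL}. The different is then the $(p-1)$-th power of the augmentation ideal.

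\begin{lemma}\label{wild}
Let $n\ge2$, and let $G=\langle\sigma\rangle$ have order $p$. Then $A^G$ is singular. Its contribution to $\cD^2$ is $0$ if $p=2$, and $-2/3$ if $p=3$.
\end{lemma}

\begin{proof}
The point is supersingular, and $\sigma$ preserves $\mathbb W[[x]]$ and $\mathbb W[[y]]$. The locus where the automorphism of $E$ lifts is the spectrum of the ramified quadratic extension $\mathbb W\otimes\cO_p$ \cite{Gr}. So $\partial x$ is a unit times $x^2$ modulo $p$, and likewise for $y$. At least three components pass through the point, so $p\in\mathfrak m^3$, where $\mathfrak m=(x,y)$. After rescaling,
\[
\partial x\equiv x^2,\qquad\partial y\equiv y^2\pmod{\mathfrak m^3}.
\]
In particular $G$ acts freely outside the closed point.

Blow up $\mathfrak m$. On this and all later blow-ups, let $s$ be a local generator of $\mathfrak m\cO$. Call a closed point with maximal ideal $\mathfrak n$ \emph{special} if the augmentation ideal there is $s\mathfrak n$. At such a point $s^{-1}\partial$ induces an automorphism $T$ of $\mathfrak n/\mathfrak n^2$. In the chart $y=xt$ we have $\partial x\equiv x^2\pmod{x^3}$ and $\partial t\equiv x(t^2-t)\pmod{x^2}$. So the augmentation ideal is $(s)$, except at three special points. The eigenvalues of $T$ are proportional to $(1,1)$ at $t=1$, and to $(1,-1)$ at $t=0,\infty$.

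At any special point $T$ is diagonalizable. Indeed, $\partial$ induces the derivation $\ov sT$ on the graded ring, where $\ov s$ is the leading form of $s$. From $\sigma^p=1$ and $p\in(s^3)$ we get $(\ov sT)^p=0$. Hochschild's formula $(\ov sT)^p=\ov s^pT^p+(\ov sT)^{p-1}(\ov s)\,T$ shows that the vector fields $T^p$ and $T$ are proportional. This fails for an invertible Jordan block, whose $p$-th power is a non-zero scalar.

Now blow up a special point with eigencoordinates $x_1,x_2$ and eigenvalues $\alpha_1,\alpha_2$. With $r=x_2/x_1$,
\[
\partial x_1\equiv\alpha_1sx_1\pmod{sx_1^2},\qquad\partial r\equiv(\alpha_2-\alpha_1)sr\pmod{sx_1}.
\]
If $\alpha_1=\alpha_2$, the augmentation ideal becomes $(sx_1)$. Otherwise it is $(s)$, except at two special points with eigenvalues $(\alpha_1,\alpha_2-\alpha_1)$ and $(\alpha_2,\alpha_1-\alpha_2)$. For $p=3$ and $\alpha_2=-\alpha_1$, both new points have equal eigenvalues, and one of them lies on the first exceptional curve.

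We thus reach a surface $\mathcal Y$ on which the augmentation ideal is invertible. Let $\mathbf e$ be the total transform of the first exceptional curve. Let $\mathbf a$ and $\mathbf b$ be the sums of the total transforms of the curves over the special points with equal and with distinct eigenvalues. They have $3$ and $0$ terms if $p=2$, and $5$ and $2$ terms if $p=3$. The relative canonical divisor of $\mathcal Y$ over $A$ is $\mathbf e+\mathbf a+\mathbf b$, and the augmentation divisor is $\mathbf e+\mathbf a$. So $\mathcal Y/G$ is a resolution of $A^G$, and its relative canonical divisor pulls back to
\[
\Omega=\mathbf b-(p-2)(\mathbf e+\mathbf a).
\]
If $p=2$, then $\Omega=0$. So the resolution is minimal and contributes $0$.

If $p=3$, then $\Omega^2=-8$. The degree of $\Omega$ is $0$ on the first curve, $1$ on the five curves belonging to $\mathbf a$, and $-3$ on the two remaining curves $E_1,E_2$. The images of $E_1,E_2$ therefore are $(-1)$-curves. As $E_i^2=-3$, they pull back to $E_1,E_2$. Contract them. The relative canonical divisor now pulls back to $\Omega-E_1-E_2$, which has non-negative degree on every exceptional curve. We have reached the minimal resolution, and its contribution is $-8/3+2=-2/3$.
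\end{proof}

\subsection{Levels other than $2^n$ and $3^n$}

\begin{proof}[Proof of Proposition \ref{keyprop} in this case]
If $n=1$, the singularities are ordinary double points of the fiber, so $\cD=0$. Also $C_0^2=C_1^2<-1$. Hence $\delta_p=0$. Let $n\ge2$.

Each $C_a$ contains $\nu_k(M)$ points with $|G|=k$ if $p\ne k$, and $\nu_k(M)/2$ such points if $p=k$. Indeed, a subgroup of order $k$ of $\Aut(E)/\{\pm1\}$ fixes $\nu_k(M)$ cyclic subgroups of order $M$, and its index in its normalizer is $1$, respectively $2$.

Let $p\ne k$. At a supersingular point $G$ preserves the branch $y=x^{p^n}$, so the singularity has type $\frac1k(1,p^n)$. Ordinary points with $|G|=k$ occur only for $p\ge5$. They are regular on $C_0$ and $C_n$, and have type $\frac1k(1,1)$ on the other $n-1$ components (\cite[\S1]{Ed}; see also \cite[\S3.1]{DM}). Type $\frac1k(1,1)$ is resolved by one $(-k)$-curve, which each $C_a$ through the point meets transversally once. Type $\frac13(1,2)$ is resolved by two $(-2)$-curves. So type $\frac13(1,1)$ contributes $-1/3$ to $\cD^2$, and the other types contribute $0$. Together with Lemma \ref{wild}, this gives in all cases
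\[
\cD^2=-\frac{\nu_3(M)}3\sum_{j=0}^{n-2}\chi_3(p^j).
\]

It remains to count the blow-downs. A $(-1)$-curve on $\widetilde\cX$ must be a strict transform $\widetilde C_a$. We have $\widetilde C_a^2\le C_a^2$, strictly if $C_a$ contains a singular point. By \eqref{matrix}, the only candidates are $a=n/2$ with $M\le5$, and $|n-2a|=1$ with $(M,p)=(1,5)$. If $M=5$, then $C_a^2=-1$ and $C_a$ contains a singular point with $|G|=2$. In the last case $\widetilde C_a^2\le-\frac56-\frac12$. So both are excluded.

Let $n$ be even, $M\le4$ and $C=C_{n/2}$. By Lemma \ref{vertical}, $\cK\cdot C<0$, so $\widetilde C$ is a $(-1)$-curve. For $M=1$ it meets one $(-2)$-curve and one $(-3)$-curve. For $M=2$ it meets only a $(-2)$-curve, for $M=3$ only a $(-3)$-curve, and for $M=4$ no exceptional curve. This allows $3,2,1,1$ successive blow-downs, after which the remaining exceptional curves have self-intersection at most $-2$. Contracting $C$ on $\cX$ raises each other $C_a^2$ by $S^2/|C^2|=\psi(M)(p-1)^2/24$. By \eqref{matrix}, the result is at most $-\psi(M)p^2/8<-1$ for $0<a<n$, and at most $-Sp^{n-1}/2<-1$ for $a=0,n$. So no $(-1)$-curve is left, and \eqref{Dplusb} gives \eqref{delta}.
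\end{proof}

\subsection{The levels $2^n$ and $3^n$}

\begin{proof}[Proof of Proposition \ref{keyprop} in this case]
Only the supersingular point can be singular. There are no elliptic points, so $A$ is \'etale over $A^G$ in codimension one. Put $f_1=\prod_{\sigma\ne1}(\sigma x-x)$ and $f_2=\prod_{\sigma\ne1}(\sigma y-y)$. Modulo $p$ these are units times $x^d$ and $y^d$, with $d$ independent of $n$. As $p\in(x,y)^{n+1}$ and $n$ is large, $(f_1,f_2)=(x^d,y^d)$.

Let $\rho$ be the normalization, in the fraction field of $A$, of the minimal resolution of $A^G$. Since $A$ is regular, the Hurwitz formula shows that $\rho^*\cD$ is at most the different of $\rho$. The different is at most $\Div f_i$ for $i=1,2$. Pass to a higher model on which $(f_1,f_2)$ defines a Cartier divisor $\cD'$. Then $\rho^*\cD\le\cD'$, and both divisors have degree at most $0$ on all exceptional curves. Hence $-|G|\cD^2\le-\cD'^2=d^2$. By \eqref{Dplusb}, $\delta_p$ is bounded below.

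For the upper bound, write the direct image of $\Xi_p$ on $\cX$ as $-\sum x_aF_a$. Then $x_a\ge0$, because the minimal model is regular. Taking the direct image can only increase the square, so
\[
\delta_p\le-2\sum_ax_a\,\cK\cdot F_a-\sum_{a<b}(x_a-x_b)^2F_a\cdot F_b.
\]
Lemma \ref{vertical} and \eqref{matrix} give $\cK\cdot F_0=\cK\cdot F_n=(\varphi(p^n)+2)/12-1>0$. They also give $\cK\cdot F_a\ge0$ for $|n-2a|\ge3$, and $\cK\cdot F_a\ge-p^{n/2}$ for the at most three other indices. For $b=\lfloor n/2\rfloor-6$ they give $\cK\cdot F_b\ge3p^{n/2}$. Therefore
\[
\delta_p\le\sum_{|n-2a|\le2}\Big(2p^{n/2}(x_a-x_b)-(x_a-x_b)^2F_a\cdot F_b\Big)\le\sum_{|n-2a|\le2}\frac{p^n}{F_a\cdot F_b}\ll1.\qedhere
\]
\end{proof}

\section{Algebraic part of self-intersection}

The Petersson metric $\|f\|=4\pi y|f|$ on $\cM$ corresponds to $\|dz\|=2y$. By the formula of Bost and K\"uhn \cite[\S6]{Ku1}, the self-intersection of $\cM$ for this metric is $4\psi\big(\zeta'(-1)+\frac12\zeta(-1)\big)$. The metric is singular at the cusps, so we give $\cM$ and $\cL$ the continuous metric
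\[
\|dz\|_1=2y\min(1,R/y_\Ga).
\]
Its curvature is $\muhyp/2\pi$ on $\{y_\Ga<R\}$, plus a uniform measure of mass $1/(2\pi R)$ on each of the $\nu_\infty$ horocycles $y_\Ga=R$. Formula \eqref{change} remains valid for the Petersson metric \cite{Bo}, and shows that the truncation adds $\nu_\infty/(2\pi R)$ to the self-intersection. Lemma \ref{vertical} now gives
\begin{equation}\label{Lsquare}
\ov\cL^2=\frac\psi4\log N-\frac\psi6\sum_{p^n\|N}\frac{p+3-4p^{1-n}}{p^2-1}\log p+4\zeta'(-1)\psi-\frac\psi6+O(N^{-1}).
\end{equation}

\begin{lemma}\label{heights}
We have $\adeg(\ov\cL+\ov\cK_0\mid\cC)=2\log\mathfrak D_N-\nu_\infty\log(4\pi R)$ and
\[
\adeg(\ov\cL+\ov\cK_0\mid\cE_k)=\nu_k\Big((k+1)\Big(\frac{\log N}2-\frac{L'}L(0,\chi_k)\Big)-k\log|D_k|+\log k\Big)+O(N^{-1/2+\ep}).
\]
\end{lemma}

\begin{proof}
On a component of $\cC$, the sections $dt$ of $\cK$ and $dt/t$ of $\cL$ both have the different of $\Z[\zeta_m]$ as divisor. At each complex point their norms are $1$ and $4\pi R$, by \eqref{local} and the definition of $\|\cdot\|_1$. This gives the first formula.

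For the second we may assume $\nu_k\ne0$. Then $N$ is not a power of $2$ or of $3$, so $|G|=k$ at every point of $\cE_k$. In particular $\cE_k$ is disjoint from the rest of $\cB$. The discriminant form trivializes $6\cM$ along $\cE_k$. With $z_2=i$ and $z_3=e^{2\pi i/3}$, Kronecker's limit formula gives
\[
\adeg(\ov\cM\mid\cE_k)=-\nu_k\log\big(4\pi\operatorname{Im}(z_k)|\eta(z_k)|^4\big)=-\nu_k\Big(\frac{L'}L(0,\chi_k)+\frac12\log|D_k|\Big).
\]
The Atkin--Lehner involution preserves $\cE_k$ and exchanges $F_0$ and $F_n$, and $\cE_k$ meets no other $F_a$. So $V_p\cdot\cE_k=n\nu_k/2$, and
\begin{equation}\label{hL}
\adeg(\ov\cL\mid\cE_k)=\nu_k\Big(\frac{\log N}2-\frac{L'}L(0,\chi_k)-\frac12\log|D_k|\Big).
\end{equation}

Near $\cE_k$ we have $k\cL-\cK=(k-1)(\cK+\cE_k)$, and we compute its degree by adjunction. Let $(E,C)$ be a point of $\cE_k$ in any characteristic $p$. The group $G$ gives an action of $\cO_k$ on $E$, and $C=E[\mathfrak n]$ for a unique $\mathfrak n$. The deformation ring of $E$ with this action is a completed strict localization $\widehat\cO$ of $\cO_k$, by Serre--Tate and Lubin--Tate theory \cite{Gr}. Taking $\mathfrak n$-torsion defines a map $\spec\widehat\cO\to\spec A$. It is a closed immersion, because endomorphisms lift in at most one way. Its image $\cE'$ contains every point of characteristic zero fixed by $G$, since $\mathfrak n$ is unique.

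In codimension one, $\spec A\to\spec A^G$ is therefore ramified only along $\cE'$, tamely and with index $k$. So $\cK+\cE_k$ pulls back to $\omega_{A/\mathbb W}(\cE')$. The residue identifies the restriction of this sheaf to $\cE'$ with the inverse different of $\widehat\cO$. Let $dt/t$ be the rational section of $(\cK+\cE_k)|_{\cE_k}$ with residue $1$. Its pullback has residue $k$, so its divisor is that of $k\sqrt{D_k}$.

At a complex point, $t=\varsigma^k$ and $\|d\varsigma\|_1=1-|\varsigma|^2$. By \eqref{local} and Lemma \ref{major}(iii), the logarithm of the norm of $(dt/t)^{k-1}$ in $k\ov\cL-\ov\cK_0$ is $k\log k+O(N^{-1/2+\ep})$. Hence
\[
\adeg(k\ov\cL-\ov\cK_0\mid\cE_k)=\nu_k\Big(\frac{k-1}2\log|D_k|-\log k\Big)+O(N^{-1/2+\ep}).
\]
Subtracting this from $k+1$ times \eqref{hL} gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bundle $\ov\cL-\ov\cK_0$ has a canonical section with divisor $\cB$ and norm $e^{-P}\min(1,R/y_\Ga)$. We apply \eqref{pairing} to this section and to $\ov\cL+\ov\cK_0$. The region $y_\Ga<R$ contributes $\cA$ to the integral term. On each horocycle $y_\Ga=R$ we have $P=2\pi R+O(\log R)$, so each contributes $1+O(R^{-1}\log R)$. The region $y_\Ga>R$ contributes an exponentially small amount. Thus
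\[
\ov\cK_0^2=\ov\cL^2-\adeg(\ov\cL+\ov\cK_0\mid\cB)-\nu_\infty-\cA+O(N^{-1}).
\]
Insert Proposition \ref{contb} and Lemma \ref{heights}, and pass to $\ov\cK_\Ar^2$ by Proposition \ref{compare}. The terms $m_R/\pi$ and $\nu_\infty\log(4\pi R)$ cancel. So do the terms in $\log k$ and $\log|D_k|$, because $|D_k|^{k-1}=k^2$. We are left with
\begin{align*}
\ov\cK_\Ar^2={}&\ov\cL^2+\nu_\infty+\sum_k\Big(1-\frac1k\Big)\nu_k-2\log\mathfrak D_N+2-2\cZ_N\\
&+\sum_k\Big(k-\frac1k\Big)\nu_k\Big(\frac{L'}L(0,\chi_k)-\frac{\log N}2\Big)+O(N^{-1/2+\ep}).
\end{align*}
The theorem follows from \eqref{Lsquare}, \eqref{genus} and \eqref{defdelta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corp2}]
For $N=p^2$ we have $\psi=p(p+1)$, $\nu_\infty=p+1$, $\mathfrak D_N=p^{p-2}$ and $\delta_p=8/3$. Also $L(0,\chi_2)=1/2$ and $L(0,\chi_3)=1/3$. Substituting these values in Theorem \ref{main} gives the first formula. The second follows from \eqref{genus} and Theorem \ref{thmZ}.
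\end{proof}

\end{document}
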